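\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lnf}{L_n^f}
\newcommand{\Catperf}{\mathrm{Cat}_{\mathrm{perf}}}
\newcommand{\CatLnf}{\mathrm{Cat}_{L_n^f}}
\newcommand{\Prl}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}
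\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}

\title{A short proof of higher descent\\
for chromatically localized algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ben-Moshe--Carmeli--Schlank--Yanovski that
$T(n+1)$-localized algebraic $K$-theory of $\Lnf$-local stable $\infty$-categories commutes with
limits and colimits indexed by $\pi$-finite $p$-spaces. We first treat arbitrary colimits directly,
using Morita theory to turn a colimit of categories into a geometric realization of ring spectra.
The statement for limits then follows by testing on induced diagrams. The argument needs no theory
of monochromatic categories, no compatibility of norm maps and no reduction to constant diagrams.
\end{abstract}

\tableofcontents

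\section{Introduction}

\subsection{Background}

Algebraic $K$-theory rarely commutes with the homotopy orbits or homotopy fixed points of a group
action on a stable $\infty$-category. Part of the redshift philosophy of Ausoni--Rognes \cite{AR} is
that descent improves after localizing one chromatic height above the height of the input.

Fix a prime $p$ and an integer $n \ge 0$. Let $\Lnf$ be the localization of spectra at
$T(0) \oplus \dots \oplus T(n)$, where $T(0) = \Sph[1/p]$. Write $\Catperf$ for the
$\infty$-category of small idempotent complete stable $\infty$-categories. One of these is
\emph{$\Lnf$-local} if its mapping spectra are, and such objects span a full subcategory $\CatLnf$.
Throughout the paper we abbreviate
\[
    F := L_{T(n+1)} K \colon \Catperf \too \Sp_{T(n+1)}.
\]
For ordinary finite $p$-groups, descent was established by Clausen--Mathew--Naumann--Noel, together
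with a vanishing theorem.

\begin{thm}[{\cite[Theorem C and Proposition 4.1]{CMNN}}]\label{cmnn}
    Let $\cC \in \CatLnf$.
    \begin{enumerate}
        \item We have $L_{T(j)} K(\cC) = 0$ for all $j \ge n+2$.
        \item For every action of a finite $p$-group $G$ on $\cC$, the canonical maps
        $F(\cC)_{hG} \to F(\cC_{hG})$ and $F(\cC^{hG}) \to F(\cC)^{hG}$ are isomorphisms in
        $\Sp_{T(n+1)}$.
    \end{enumerate}
\end{thm}

\subsection{Higher Descent}

An \emph{$m$-finite $p$-space} is an $m$-truncated space with finitely many components, whose
homotopy groups in positive degrees are finite $p$-groups. A \emph{$\pi$-finite $p$-space} is an
$m$-finite $p$-space for some $m$. Our purpose is to reprove the main theorem of
Ben-Moshe--Carmeli--Schlank--Yanovski \cite[Theorem A]{BCSY}.

\begin{theorem}[Higher Descent, Theorems \ref{colimits} and \ref{limits}]\label{main}
    Let $n \ge 0$, let $A$ be a $\pi$-finite $p$-space and let $\cC \colon A \to \CatLnf$ be any
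    diagram. Then the assembly and coassembly maps
    \[
        \alpha_A \colon \colim_A F(\cC) \too F(\colim_A \cC),
        \qquad
        \beta_A \colon F(\lim_A \cC) \too \lim_A F(\cC)
    \]
    are isomorphisms in $\Sp_{T(n+1)}$.
\end{theorem}

Taking $A = BG$ extends Theorem \ref{cmnn}(2) to all $\pi$-finite $p$-groups $G$. This is the result
from which \cite{BCSY} derives cyclotomic redshift, an ingredient in the disproof of the telescope
conjecture \cite{BHLS}.

Besides Theorem \ref{cmnn} and foundational facts, we use two results, both of which also underlie
the original proof. The first is a form of the purity theorem of Land--Mathew--Meier--Tamme.

\begin{thm}[{\cite[Theorem A]{LMMT}}]\label{purity}
    Let $j \ge 2$. A map of ring spectra which is a $T(i)$-equivalence for $1 \le i \le j$ induces
    an isomorphism on $L_{T(j)} K$.
\end{thm}

The second is the ambidexterity theorem of Carmeli--Schlank--Yanovski, which we need only for the
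coassembly map.

\begin{thm}[{\cite[Theorem A]{CSY}}]\label{ambi}
    Let $j \ge 1$ and let $A$ be a $\pi$-finite space. The functor
    $\lim_A \colon \Fun(A, \Sp_{T(j)}) \to \Sp_{T(j)}$ is isomorphic to $\colim_A$. In particular,
    it preserves colimits.
\end{thm}

\subsection{Outline of the Proof}

Both halves of Theorem \ref{main} are proved by induction on the truncation level of $A$.

\subsubsection{Colimits}

By Theorem \ref{cmnn} we may take $A$ to be simply connected. Then every thick subcategory of a fiber
of $\cC$ is invariant under monodromy, so we may assume that the fiber has a single generator. The
terms $A_k = (\Omega A)^k$ of the \v{C}ech nerve of $\pt \to A$ are connected, so the same object
generates each $\colim_{A_k} \cC$. By Morita theory, the presentation of $\colim_A \cC$ as the
realization of these categories comes from a realization of \emph{ring spectra}. For $n \ge 1$ the
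functor $F$ preserves such realizations, and the induction closes. For $n = 0$ it is enough to
observe that $\cC$ is a retract of an induced diagram.

\subsubsection{Limits}

Both $\lim_A \cC$ and $\colim_A \cC$ lie in $\lim_A \Ind(\cC)$, and tensoring with a finite spectrum
of type $n$ carries each of them into the other. Hence $F$ takes the same value on both. By the first
half of the theorem, the source and target of $\beta_A$ therefore commute with $A$-indexed colimits
in the variable $\cC$. This reduces us to induced diagrams, where the inductive hypothesis applies.

\subsubsection{Relation to Earlier Proofs}

The proof in \cite{BCSY} develops the $\infty$-category of $n$-monochromatic categories and shows
that it is $\infty$-semiadditive. It then uses norm maps and wrong-way adjunctions to reduce both
halves of the theorem to \emph{constant} colimits. These are identified with categories of modules
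over group algebras, and are handled by an induction on the bar construction, which is credited there
to Akhil Mathew. Ben-Moshe \cite[Proposition 5.6]{BMred} later pointed out that the constant case
needs no higher semiadditivity.

We keep Mathew's induction, the passage to one generator from \cite{BCSY}, and the reduction to simply
connected spaces from \cite{BMred}. The main new point is Proposition \ref{cech}, which makes the
induction work for non-constant diagrams. The reduction to constant diagrams, the structure that
supports it, and the identification with group algebras all become unnecessary. What remains of the
monochromatic theory of \cite[\S2]{BCSY} is the compactness argument of Section \ref{sec-compare}; for
finite groups, compare \cite[\S4]{CMNN}.

We also dispense with two inputs of the earlier proofs. The first is the preservation of sifted
colimits of ring spectra by $F$, which \cite[Corollary 4.31]{LMMT} obtains through topological cyclic
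homology. We derive the case we need from purity and the plus construction. (Trace methods are still
present in the proof of Theorem \ref{cmnn}.) The second, used there for $n=0$, is the
$K(1)$-acyclicity of simply connected $\pi$-finite $p$-spaces. It is replaced by a retract argument
in the spirit of the amenable spaces of \cite{CSY}.

\section{Local Systems of Stable Categories}

In this section we collect the standard facts that enter the proof. From now on, all categories are
$\infty$-categories, ring spectra are $\mathbb{E}_1$-rings, and $\hom$ denotes a mapping spectrum.
A \emph{local system} is a diagram indexed by a space $A$. We write $A(a,b)$ for the space of paths
from $a$ to $b$, and $\gamma x$ for the transport of an object $x$ along a path $\gamma$. If $A$ is
an $m$-finite $p$-space with $m \ge 1$, then $A(a,b)$ is an $(m-1)$-finite $p$-space.

\subsection{Recollections}

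We take $K$ to be non-connective $K$-theory. It preserves filtered colimits and sends exact sequences
of categories to fiber sequences \cite{BGT}, so the same holds for $F$. In particular, $F$ preserves
finite products, which are also finite coproducts. Bounded above spectra are $T(i)$-acyclic for
$i \ge 1$, so $F \simeq L_{T(n+1)} \tau_{\ge 1} K$. For a ring spectrum $R$ we put
$F(R) := F(\Perf(R))$.

We shall use the following facts about stable categories.
\begin{enumerate}
    \item[(S1)] Limits and filtered colimits in $\Catperf$ are computed on underlying categories.
    The functor $\Ind \colon \Catperf \to \Prl$ preserves colimits, and $\cC$ is the category of
    compact objects of $\Ind(\cC)$. See \cite[\S5.5.7]{HTT} and
    \cite[\S1.1.4 and Lemma 5.3.2.9]{HA}.

    \item[(S2)] A colimit in $\Prl$ is the limit of the diagram of right adjoints
    \cite[\S5.5.3]{HTT}. For a map $f$ of $\pi$-finite spaces, the left and right Kan extension
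    functors $f_!$ and $f_*$ on $\Prl$-valued local systems are naturally isomorphic
    \cite[Example 4.3.11]{HL} (see also \cite{BMambi}).

    \item[(S3)] (Morita theory.) The functor $R \mapsto (\Perf(R), R)$, from ring spectra to pairs
    $(\cC, x)$ with $\cC \in \Catperf$ and $x \in \cC$, is fully faithful. Its essential image
    consists of the pairs in which $x$ generates $\cC$ as a thick subcategory. See \cite{SS} and
    \cite[Theorems 4.8.5.11 and 7.1.2.1]{HA}.
\end{enumerate}

By (S1) and (S2), a local system $\cC \colon A \to \Catperf$ gives two full subcategories
\begin{equation}\label{two-subcategories}
    \colim_A \cC \;\subseteq\; \lim_A \Ind(\cC) \;\supseteq\; \lim_A \cC.
\end{equation}
The first consists of the compact objects, and the second of the sections $s$ all of whose values
$s_a$ are compact.

Since $\Lnf$ is smashing, $\Lnf$-local spectra are closed under limits and colimits. So if $\cC$
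takes values in $\CatLnf$, then each $\Ind(\cC_a)$ has $\Lnf$-local mapping spectra, and hence so do
all three categories in \eqref{two-subcategories}. Thus $\CatLnf \subseteq \Catperf$ is closed under
limits and colimits indexed by spaces.

At height zero, the role of Theorem \ref{ambi} is played by an elementary fact.

\begin{lem}\label{height-zero}
    Let $A$ be a connected $\pi$-finite $p$-space with a point $a$. For every local system $Y$ of
    $\Sph[1/p]$-modules on $A$, we have $\pi_* \lim_A Y \cong (\pi_* Y_a)^{\pi_1 A}$. Consequently,
    $\lim_A$ preserves colimits of such local systems, and $\lim_A Y \simeq Y_a$ if $Y$ is constant.
\end{lem}

\begin{proof}
    The universal cover of $A$ has the $\ZZ[1/p]$-homology of a point, and the order of $\pi_1 A$ is
    a power of $p$. Thus $H^s(A; \pi_t Y) = 0$ for $s > 0$, and the spectral sequence of the limit
    collapses to the stated formula. The formula shows that the exact functor $\lim_A$ preserves
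    direct sums, and therefore all colimits.
\end{proof}

\subsection{Assembly Maps}

For a point $a \colon \pt \to A$ and a category $\cD$, we call the local systems $a_! \cD$ and
$a_* \cD$ \emph{induced} and \emph{coinduced}, respectively. In the next lemma, $F$ is restricted to
$\CatLnf$.

\begin{lem}\label{transitivity}
    Let $f \colon B \to A$ be a map of spaces and let $\cC \colon B \to \CatLnf$.
    \begin{enumerate}
        \item Suppose that $F$ preserves colimits indexed by the fibers of $f$. Then $\alpha_B$ is
        an isomorphism at $\cC$ if and only if $\alpha_A$ is an isomorphism at $f_! \cC$.
        \item Suppose that $F$ preserves colimits indexed by the path spaces of $A$. Then $\alpha_A$
        is an isomorphism at every induced local system.
    \end{enumerate}
    The same statements hold with limits, $\beta$, $f_*$ and coinduced local systems.
\end{lem}

\begin{proof}
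    The map $\alpha_B$ is the composite
    \[
        \colim_A f_! F(\cC) \too \colim_A F(f_! \cC)
        \xrightarrow{\ \alpha_A\ } F(\colim_A f_! \cC).
    \]
    Kan extensions along $f$ are computed fiberwise, so the first map is a colimit of assembly maps
    for the fibers of $f$. This gives (1), and (2) is the case $B = \pt$. The argument for limits is
    dual.
\end{proof}

\section{Descent for Colimits}

In this section we prove that the assembly map is an isomorphism. The inductive step rests on
Proposition \ref{cech} when $n \ge 1$, and on Proposition \ref{retract} when $n = 0$.

\subsection{Realizations of Ring Spectra}

The following is a special case of \cite[Corollary 4.31]{LMMT}. Our proof uses purity to make $\pi_0$
constant. After that, $K$-theory can be computed degreewise by a classical argument going back to
Waldhausen and Goodwillie \cite{Wal,Goo}.

\begin{prop}\label{realization}
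    For $n \ge 1$, the functor $F \colon \Alg(\Sp) \to \Sp_{T(n+1)}$ preserves geometric
    realizations.
\end{prop}

\begin{proof}
    For a ring spectrum $R$, set
    \[
        R^\circ := \tau_{\ge 0} R \times_{\pi_0 R} \ZZ.
    \]
    This is a connective ring spectrum with $\pi_0 R^\circ = \ZZ$. The natural map $R^\circ \to R$
    has bounded above cofiber, so it is a $T(i)$-equivalence for all $i \ge 1$. Realizations of ring
    spectra are computed on underlying spectra, so for a simplicial ring spectrum $R_\bullet$ the map
    $|R_\bullet^\circ| \to |R_\bullet|$ is such an equivalence too. By Theorem \ref{purity}, we may
    therefore assume that every $R_k$, and hence also $R := |R_\bullet|$, is connective with
    $\pi_0 = \ZZ$.

    The space $\GL_r(R_k)$ is now the preimage of $\GL_r(\ZZ)$ under the map
    $\Omega^\infty M_r(R_k) \to M_r(\ZZ)$, where $M_r$ denotes $r \times r$ matrices, and likewise
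    for $R$. Since $\Omega^\infty$ preserves realizations of connective spectra
    \cite[Proposition 1.4.3.9]{HA}, we get $|\GL_r(R_\bullet)| \simeq \GL_r(R)$. Taking classifying
    spaces and the colimit over $r$ gives $|B\GL(R_\bullet)| \simeq B\GL(R)$.

    For a connective ring spectrum $S$, the natural map
    $B\GL(S) \to \Omega^\infty \tau_{\ge 1} K(S)$ is a plus construction, and in particular a
    homology equivalence \cite[Lemma 9.39]{BGT}. It follows that
    \[
        \Omega^\infty |\tau_{\ge 1} K(R_\bullet)|
        \simeq |\Omega^\infty \tau_{\ge 1} K(R_\bullet)|
        \too \Omega^\infty \tau_{\ge 1} K(R)
    \]
    is a homology equivalence of connected infinite loop spaces, hence an isomorphism. Thus
    $|\tau_{\ge 1} K(R_\bullet)| \simeq \tau_{\ge 1} K(R)$, and we apply $L_{T(n+1)}$.
\end{proof}

\subsection{Local Systems on Simply Connected Spaces}

Let $A$ be a simply connected space with a basepoint $a$, and let $A_\bullet$ be the \v{C}ech nerve of
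$a \colon \pt \to A$, formed in pointed spaces. Then $|A_\bullet| \simeq A$, and each
$A_k \simeq (\Omega A)^k$ is \emph{connected}. For a local system $Y$ on $A$ with values in a
cocomplete category, the functor $X \mapsto \colim_X Y$ on spaces over $A$ preserves colimits. In
particular,
\begin{equation}\label{cech-colimit}
    \big| \colim_{A_\bullet} Y \big| \simeq \colim_A Y.
\end{equation}
The key step is that $F$ preserves this realization. It requires neither finiteness of $A$ nor
locality of the categories.

\begin{prop}\label{cech}
    Let $n \ge 1$ and let $A$ be a pointed simply connected space. For every
    $\cC \colon A \to \Catperf$, the map
    \[
        \big| F(\colim_{A_\bullet} \cC) \big| \too F(\colim_A \cC)
    \]
    is an isomorphism.
\end{prop}

\begin{proof}
    Let $\cT \subseteq \cC_a$ be a thick subcategory. Any two paths from $a$ to $b$ are homotopic, so
    they transport $\cT$ to the same thick subcategory of $\cC_b$. Hence $\cT$ extends to a local
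    subsystem of $\cC$. The thick subcategories generated by one object form a filtered poset (take
    direct sums of generators) whose union is $\cC_a$. Both sides of our map commute with filtered
    colimits in $\cC$, so we may assume that $\cC_a$ is generated by one object $x$.

    Put $A_{-1} := A$ and $\cD_k := \colim_{A_k} \cC$ for $k \ge -1$. The basepoints make
    $\cD_\bullet$ an augmented simplicial object under $\cC_a$. Let $x_k \in \cD_k$ be the image of
    $x$. Since $A_k$ is connected, the thick subcategory generated by $x_k$ contains the image of
    every fiber of $\cC|_{A_k}$. By the universal property of the colimit, the identity of $\cD_k$
    factors through this subcategory. That is, $x_k$ generates $\cD_k$.

    By (S3), the diagram $(\cD_\bullet, x_\bullet)$ is therefore the image of an augmented simplicial
    ring spectrum $R_\bullet$. By \eqref{cech-colimit}, $\cD_\bullet$ is a colimit diagram in
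    $\Catperf$. The category of pairs is the undercategory $(\Catperf)_{\Perf(\Sph)/}$, where
    realizations are computed in $\Catperf$, so $(\cD_\bullet, x_\bullet)$ is a colimit diagram too.
    Fully faithful functors reflect colimits, so $R_\bullet$ is a colimit diagram of ring spectra.
    Now apply Proposition \ref{realization}.
\end{proof}

At height zero, the first stage of the resolution already splits.

\begin{prop}\label{retract}
    Let $A$ be a simply connected $\pi$-finite $p$-space with a basepoint $a$. Every local system
    $\cC$ of $L_0^f$-local categories on $A$ is a retract of $a_! \cC_a$.
\end{prop}

\begin{proof}
    Consider the counit $\varepsilon \colon a_! \cC_a \to \cC$. Fix $b \in A$ and let $P := A(a,b)$,
    which is a connected $\pi$-finite $p$-space. Transport identifies $\varepsilon_b$ with the fold
    map $\colim_P \cC_b \to \cC_b$ of the constant diagram. By (S1) and (S2), the right adjoint of
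    $\Ind(\varepsilon_b)$ is the constant diagram functor
    \[
        \delta \colon \Ind(\cC_b) \too \Fun(P, \Ind(\cC_b)).
    \]
    For $x \in \cC_b$ we have $\hom(\delta x, Y) \simeq \lim_P \hom(x, Y)$. By Lemma
    \ref{height-zero}, the object $\delta x$ is therefore compact, and $\delta$ is fully faithful on
    $\cC_b$. So $\varepsilon_b$ itself has a fully faithful right adjoint.

    Transport along paths in $A$ is by equivalences which commute with $\varepsilon$, so it preserves
    the essential images of these right adjoints. The images thus form a local subsystem of
    $a_! \cC_a$, and $\varepsilon$ maps this subsystem isomorphically onto $\cC$.
\end{proof}

\subsection{The Assembly Map}

\begin{thm}\label{colimits}
    The functor $F \colon \CatLnf \to \Sp_{T(n+1)}$ preserves colimits indexed by $\pi$-finite
    $p$-spaces.
\end{thm}

\begin{proof}
    We show by induction on $m \ge 1$ that $\alpha_A$ is an isomorphism for every $m$-finite
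    $p$-space $A$ and every $\cC \colon A \to \CatLnf$. Since $F$ preserves finite coproducts, the
    case $m = 1$ is Theorem \ref{cmnn}(2). Let $m \ge 2$. The fibers of $A \to \tau_{\le 1} A$ are
    simply connected $m$-finite $p$-spaces. By Lemma \ref{transitivity}(1) and the case $m=1$, we may
    assume that $A$ is simply connected. Choose a basepoint.

    If $n = 0$, then $\alpha_A$ is an isomorphism at induced local systems, by the inductive
    hypothesis and Lemma \ref{transitivity}(2). By Proposition \ref{retract}, it is an isomorphism at
    all local systems.

    If $n \ge 1$, consider the commutative square
    \[
    \begin{tikzcd}[column sep=large]
        {\big|\colim_{A_\bullet} F(\cC)\big|} \arrow[r, "{|\alpha_{A_\bullet}|}"] \arrow[d]
        & {\big|F(\colim_{A_\bullet} \cC)\big|} \arrow[d] \\
        {\colim_A F(\cC)} \arrow[r, "\alpha_A"]
        & {F(\colim_A \cC).}
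    \end{tikzcd}
    \]
    The left map is an isomorphism by \eqref{cech-colimit}, and the right map by Proposition
    \ref{cech}. The top map is an isomorphism because each $A_k \simeq (\Omega A)^k$ is an
    $(m-1)$-finite $p$-space. Hence $\alpha_A$ is an isomorphism.
\end{proof}

\section{Descent for Limits}

In this section we deduce the statement for limits from Theorem \ref{colimits}. We begin by showing
that $F$ does not distinguish the two subcategories in \eqref{two-subcategories}.

\subsection{Comparing Limits and Colimits}\label{sec-compare}

Let $V := \Sph$ if $n = 0$, and let $V$ be a finite $p$-local spectrum of type $n$ if $n \ge 1$. In
the latter case, recall two facts (see \cite[\S2.2]{LMMT}). A spectrum $Z$ is $L_{n-1}^f$-local if and
only if $\hom(V, Z) = 0$. If $Z$ is $\Lnf$-local, then the fiber of $Z \to L_{T(n)} Z$ is
$L_{n-1}^f$-local by the fracture square, so that
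\begin{equation}\label{completion}
    \hom(V, Z) \simeq \hom(V, L_{T(n)} Z).
\end{equation}

\begin{defn}
    Let $\cD \in \Catperf$. A thick subcategory $\cD' \subseteq \cD$ is \emph{$V$-dense} if
    $V \otimes y \in \cD'$ for every $y \in \cD$. An inclusion of local systems is $V$-dense if it is
    so at every point.
\end{defn}

\begin{lem}\label{dense}
    The functor $F$ sends $V$-dense inclusions to isomorphisms.
\end{lem}

\begin{proof}
    For $n = 0$, such an inclusion is an equivalence. Let $n \ge 1$. For all objects $y,z$ of the
    quotient $\cD/\cD'$ in $\Catperf$, we have
    \[
        \hom(V, \hom(y,z)) \simeq \hom(V \otimes y, z) = 0.
    \]
    So the quotient is $L_{n-1}^f$-local, and $F$ vanishes on it by Theorem \ref{cmnn}(1).
\end{proof}

\begin{lem}\label{continuous}
    For a $\pi$-finite $p$-space $A$, the functor
    \[
        \Fun(A, \Lnf \Sp) \too \Sp, \qquad Y \longmapsto \hom(V, \lim_A Y)
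    \]
    preserves colimits.
\end{lem}

\begin{proof}
    For $n = 0$, apply Lemma \ref{height-zero} to each component of $A$. For $n \ge 1$, by
    \eqref{completion} the functor is the composite
    \[
        \Fun(A, \Lnf \Sp) \xrightarrow{\ L_{T(n)}\ } \Fun(A, \Sp_{T(n)})
        \xrightarrow{\ \lim_A\ } \Sp_{T(n)} \xrightarrow{\ \hom(V,-)\ } \Sp.
    \]
    The first functor is a left adjoint, and the second preserves colimits by Theorem \ref{ambi}. For
    the third, a colimit in $\Sp_{T(n)}$ is $L_{T(n)} Z$, where $Z$ is the colimit in spectra. As $Z$
    is $\Lnf$-local and $V$ is finite, we conclude by \eqref{completion}.
\end{proof}

\begin{prop}\label{comparison}
    Let $f \colon A \to B$ be a map of $\pi$-finite $p$-spaces. There are $V$-dense inclusions of
    local systems on $B$
    \[
        f_! \cC \;\supseteq\; f_\cap \cC \;\subseteq\; f_* \cC,
    \]
    natural in $\cC \colon A \to \CatLnf$.
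\end{prop}

\begin{proof}
    By (S1) and (S2), we have natural equivalences
    $\Ind(f_! \cC) \simeq f_! \Ind(\cC) \simeq f_* \Ind(\cC)$. Thus $f_! \cC$ is the subsystem of
    compact objects of $f_* \Ind(\cC)$. Let $f_\cap \cC$ be its intersection with the subsystem
    $f_* \cC$. Density is checked at each point of $B$, so we may replace $f$ by a fiber and assume
    $B = \pt$. Writing $\Gamma := \lim_A \Ind(\cC)$, we must show that $V \otimes -$ carries each of
    $\lim_A \cC$ and $\Gamma^\omega$ into the other.

    Let $s \in \lim_A \cC$. For $t \in \Gamma$ we have
    \[
        \hom(V \otimes s, t) \simeq \hom\big(V, \lim_{a \in A} \hom(s_a, t_a)\big).
    \]
    Colimits in $\Gamma$ are computed pointwise and each $s_a$ is compact, so this preserves colimits
    in $t$ by Lemma \ref{continuous}. Hence $V \otimes s \in \Gamma^\omega$.

    For the other direction, given $a \in A$ and $x \in \cC_a$, define $s^x \in \Gamma$ by
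    \[
        s^x_b := \colim_{\gamma \in A(a,b)} \gamma x \quad \in \quad \Ind(\cC_b).
    \]
    The space of pairs $(b, \gamma)$ is contractible, so $\hom(s^x, t) \simeq \hom(x, t_a)$. The
    objects $s^x$ are therefore compact generators of $\Gamma$, and they generate $\Gamma^\omega$ as
    a thick subcategory. It remains to see that each $V \otimes s^x_b$ is compact in $\Ind(\cC_b)$.
    Indeed,
    \[
        \hom(V \otimes s^x_b, y) \simeq \hom\big(V, \lim_{\gamma \in A(a,b)} \hom(\gamma x, y)\big)
    \]
    preserves colimits in $y$, by Lemma \ref{continuous} applied to $A(a,b)$.
\end{proof}

\subsection{The Coassembly Map}

The following completes the proof of Theorem \ref{main}.

\begin{thm}\label{limits}
    The functor $F \colon \CatLnf \to \Sp_{T(n+1)}$ preserves limits indexed by $\pi$-finite
    $p$-spaces.
\end{thm}

\begin{proof}
    We show by induction on $m \ge 0$ that $\beta_A$ is an isomorphism for every $m$-finite $p$-space
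    $A$. For $m = 0$ this is the preservation of finite products. Let $m \ge 1$, and regard $\beta_A$
    as a natural transformation between the functors
    \[
        \Phi, \Psi \colon \Fun(A, \CatLnf) \too \Sp_{T(n+1)},
        \qquad \Phi(\cC) := F(\lim_A \cC), \quad \Psi(\cC) := \lim_A F(\cC).
    \]

    Both functors preserve $A$-indexed colimits. For $\Psi$, this follows from Theorems
    \ref{colimits} and \ref{ambi}. For $\Phi$, Proposition \ref{comparison} and Lemma \ref{dense}
    give a natural isomorphism $\Phi(\cC) \simeq F(\colim_A \cC)$, and Theorem \ref{colimits} applies
    again.

    Every local system is an $A$-indexed colimit of induced ones:
    \[
        \cC \simeq \colim_{a \in A} a_! \cC_a.
    \]
    To see this, let $\Delta \colon A \to A \times A$ be the diagonal. Then
    $\cC \simeq (\mathrm{pr}_2)_! \Delta_! \cC$, and by base change $\Delta_! \cC$ restricts to
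    $a_! \cC_a$ on $\{a\} \times A$. It thus suffices to show that $\beta_A$ is an isomorphism at
    $a_! \cD$, for all $a \in A$ and $\cD \in \CatLnf$.

    A $V$-dense inclusion of local systems induces a $V$-dense inclusion of their limits, since
    $V \otimes -$ is computed pointwise. By Lemma \ref{dense}, both $\Phi$ and $\Psi$ therefore
    invert $V$-dense inclusions. Proposition \ref{comparison}, applied to $a \colon \pt \to A$, now
    allows us to replace $a_! \cD$ by $a_* \cD$. The path spaces of $A$ are $(m-1)$-finite
    $p$-spaces, so $\beta_A$ is an isomorphism at $a_* \cD$ by the inductive hypothesis and the limit
    version of Lemma \ref{transitivity}(2).
\end{proof}

\end{document}
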